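\documentclass[10pt]{article}
\usepackage[hmargin=0.9in,height=9.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{eg}{Example}[section]
\def\hE{\mathbb{E}}\def\hP{\mathbb{P}}\def\hQ{\mathbb{Q}}\def\hR{\mathbb{R}}
\def\hD{\mathbb{D}}\def\hW{\mathbb{W}}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}\def\cQ{\mathcal{Q}}\def\cT{\mathcal{T}}
\def\sS{\mathscr{S}}\def\sX{\mathscr{X}}\def\oE{\overline{\mathscr{E}}}
\def\bF{\mathbf{F}}\def\bd{\mathbf{d}_\infty}\def\one{\mathbf{1}}
\def\wY{\widehat{Y}}\def\om{\omega}\def\Om{\Omega}\def\ga{\gamma}\def\e{\varepsilon}
\def\wt{\widetilde}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

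\title{\bf Existence of Optimal Pairs for Stopping Problems\\ with Random Maturity under Nonlinear Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the random maturities for which a problem of control and stopping, posed over a weakly compact and possibly non-dominated set $\cP$ of probabilities, always has an optimal pair $(\hP_*,\ga_*)$. The maturity $\tau$ is an arbitrary stopping time, at which the payoff may jump upwards. Under a consistency condition on $\cP$ weaker than that of Bayraktar and Yao, an optimal pair exists for all bounded uniformly continuous payoffs if and only if $\tau$ is quasi-continuous. It then exists for all bounded upper semicontinuous payoffs. Payoffs without the jump obey a one-sided version of this criterion.

For every hitting time of a continuous index process, an optimal pair exists for a dense $G_\delta$ set of payoffs. The exceptional set cannot be removed: under bounded drift and volatility, the exit time from any proper open set admits a Lipschitz payoff with no optimal pair. We also show that no single modulus of continuity suffices to test for quasi-continuity.
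\end{abstract}

\section{Introduction}

Let $\cP$ be a weakly compact set of probabilities on the space $\Om$ of continuous paths over $[0,T]$, and let $\oE_0[\cdot]:=\sup_{\hP\in\cP}\hE_\hP[\cdot]$. Write $\cT$ for the stopping times of the raw canonical filtration. Given bounded processes $L\le U$ and a maturity $\tau\in\cT$, a player who stops at time $t$ receives
\begin{equation}\label{payoff}
\wY_t:=\one_{\{t<\tau\}}L_t+\one_{\{t\ge\tau\}}U_\tau .
\end{equation}
We ask when there is an \emph{optimal pair}, that is, a pair $(\hP_*,\ga_*)\in\cP\times\cT$ with
\begin{equation}\label{problem}
\hE_{\hP_*}\big[\wY_{\ga_*}\big]=\sup_{(\hP,\ga)\in\cP\times\cT}\hE_\hP\big[\wY_\ga\big].
\end{equation}

Ekren, Touzi and Zhang \cite{ETZ} found an optimal stopping time when $\tau$ is the exit time from a convex domain and the payoff does not jump at $\tau$. Their theorem makes no claim about an optimal probability. Bayraktar and Yao \cite{BY} work with a family $\{\cP_t\}$ subject to four conditions (P1)--(P4), and with H\"older continuous payoffs. Their Theorem 4.1 gives an optimal pair when $L=U$ and $\tau$ is Lipschitz in the path. Their main result, Theorem 3.1, asserts an optimal pair whenever $\tau$ is the time $\tau_0$ at which a continuous index process reaches $0$. However, the last sentence of (P2) requires a H\"older exponent larger than one, so that theorem covers only constant payoffs (Remark \ref{rem_BY}).

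We drop (P2), replace (P3) and (P4) by one weaker condition, and prove the following.
\begin{itemize}
\item For an arbitrary $\tau\in\cT$, problem \eqref{problem} is solvable for all uniformly continuous payoffs if and only if $\tau$ is quasi-continuous. It is then solvable for all upper semicontinuous payoffs. For $L=U$ there is also a necessary and sufficient condition (Theorem \ref{thm_main}).
\item For a hitting time $\tau_0$, the criterion is that $\hP\mapsto\hE_\hP[\tau_0]$ be continuous. Even when it fails, an optimal pair exists for generic payoffs, and whenever $U$ is a continuous supermartingale under every $\hP\in\cP$ (Theorem \ref{thm_hit}).
\item In the principal example of \cite{BY}, no exit time from a proper open set, convex or not, is solvable for all Lipschitz payoffs. On the other hand, solvability for all H\"older payoffs does not in general imply quasi-continuity (Theorem \ref{thm_sharp}).
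\end{itemize}

The existence proof starts from a weak limit of a maximizing sequence and meets three difficulties. First, the limiting time may carry information about the future of the path, so it need not be even a randomized stopping time. A change of measure on a time grid shows that the limiting law of the path is optimal nevertheless. Second, classical optimal stopping under that law gives only a stopping time of the augmented filtration. We show that optimality of the law forces the martingale of the optimal reward to be continuous, and this produces a member of $\cT$. Third, the limit of the maturities may differ from the maturity of the limiting path. This is the only real obstruction. When it occurs, an inequality of Simons \cite{Si} turns it into a payoff whose supremum is not attained.

\head{Relevant Literature.}
Compactness proofs of existence in stochastic control go back to \cite{ENJ,HL}; see also \cite{ET}. They treat semicontinuous rewards and closed constraints, and give controls and stopping rules on an enlarged space. Survival until $\tau_0$ is an open constraint. That it can make degenerate exit problems discontinuous is well known \cite{BP,BSY}, and it led Ekren and Zhang \cite{EZ} to use more regular hitting times. Quasi-continuity was developed in this setting in \cite{DHP}, and sufficient conditions for exit times to have it are in \cite{Song,Liu}. We know of no earlier result showing that it is necessary for solvability. Snell envelopes of payoffs with no regularity in the path are constructed in \cite{Rod}, with hedging duality as the aim.

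Several tools are borrowed. The change of measure in Proposition \ref{prop_pure} is a discrete form of Kardaras' treatment of random times \cite{Kar}. Deducing compactness from the attainment of suprema is the idea of James' theorem, which was applied to risk measures in \cite{JST}. The Baire argument follows the pattern of \cite{DGZ}, and Lemma \ref{lem_BC} is the compactness argument of Baxter and Chacon \cite{BC}.

\medskip
Section \ref{sec_pre} fixes notation, and Section \ref{sec_main} gives the assumptions and the theorems. Section \ref{sec_rel} passes from weak limits to members of $\cP\times\cT$. Section \ref{sec_mat} follows the maturity through weak limits. The proofs are in Section \ref{sec_proofs}, apart from two lemmata about a single probability, which are in the Appendix.

\section{Notation and Preliminaries}\label{sec_pre}

Let $\Om:=\{\om\in C([0,T];\hR^d):\om(0)=0\}$ and $\|\om\|_t:=\sup_{s\le t}|\om(s)|$. We write $B$ for the canonical process, $\bF=\{\cF_t\}$ for its raw filtration, and $\cT$ for the $[0,T]$-valued $\bF$-stopping times. For a probability $\hP$, let $\bF^\hP$ be the usual augmentation of $\bF$ and $\cT^\hP$ its $[0,T]$-valued stopping times. Sets of probabilities carry the weak topology.

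A \emph{process} is a Borel function $Y$ on $[0,T]\times\Om$ such that $Y_t(\om)=Y_t(\om_{\cdot\wedge t})$. It is called continuous, upper semicontinuous (u.s.c.), uniformly continuous or Lipschitz if it is so for the pseudometric
\[
\bd\big((t,\om),(t',\om')\big):=|t-t'|+\|\om_{\cdot\wedge t}-\om'_{\cdot\wedge t'}\|_T .
\]
For the first two notions one may equally use the product topology. Properties of $t\mapsto Y_t(\om)$ alone are always stated as properties of the paths. By Galmarino's test, for $\tau\in\cT$,
\begin{equation}\label{galm}
\tau(\om)\le t\ \text{ and }\ \om'=\om\text{ on }[0,t]\quad\Longrightarrow\quad\tau(\om')=\tau(\om).
\end{equation}
For a bounded process $Y$ put
\[
V_\hP(Y):=\sup_{\ga\in\cT}\hE_\hP[Y_\ga],\qquad V(Y):=\sup_{\hP\in\cP}V_\hP(Y).
\]

\subsection{Mixtures and Quasi-continuity}

Let $\cP$ be weakly compact, and let $\cQ$ consist of the mixtures $\int\hP\,m(d\hP)$, where $m$ is a Borel probability on $\cP$. The set $\cQ$ is convex and weakly compact. Each $\hQ\in\cQ$ satisfies $\hE_\hQ[\xi]\le\oE_0[\xi]$ for all bounded Borel $\xi$. By the Hahn--Banach theorem, a probability that satisfies this inequality for all bounded Lipschitz $\xi$ belongs to $\cQ$.

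Every $\ga\in\cT^\hP$ is $\hP$-a.s. equal to a stopping time $\ga'$ of $\{\cF_{t+}\}$, and $(\ga'+\delta)\wedge T\in\cT$ for $\delta>0$. Hence, if $Y$ is bounded with right-continuous paths,
\begin{equation}\label{aug}
\hE_\hQ[Y_\ga]\le V(Y)\qquad\text{for }\ga\in\cT^\hP\text{ and }\hQ\in\cQ\text{ with }\hQ\ll\hP .
\end{equation}

We call a bounded random variable $\xi$ \emph{quasi-continuous} if
\[
\inf_{g\in C_b(\Om)}\oE_0\big[|\xi-g|\big]=0 .
\]
By \cite{DHP}, this means that a version of $\xi$ is continuous outside open sets of arbitrarily small capacity.

\subsection{Simons' Inequality}

We use the following result from \cite{Si}. Let $\{x_j\}$ be a uniformly bounded sequence of real functions on a set $E$. Suppose that every sum $\sum_j a_jx_j$ with $a_j\ge0$ and $\sum_ja_j=1$ attains its supremum on $E$. Then
\begin{equation}\label{simons}
\sup_E\,\limsup_{j\to\infty}x_j\ \ge\ \inf\Big\{\sup_Ex:\ x\text{ is a convex combination of the }x_j\Big\}.
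\end{equation}

\section{Main Results}\label{sec_main}

\subsection{Payoff Processes}

A \emph{payoff} is a pair $(L,U)$ of bounded u.s.c. processes with $L\le U$. The process $\wY$ in \eqref{payoff} then has u.s.c. paths. Let $\hD$ be the set of payoffs such that $L$ and $U$ are uniformly continuous and $L_T=U_T$. It is a complete metric space under the uniform distance. The payoffs of \cite{BY} are the members of $\hD$ with a modulus of H\"older type.

An \emph{index process} is a continuous process $\sX$ with $\sX_0>0$. Its hitting times are
\[
\tau_0:=\inf\{t:\sX_t\le0\}\wedge T,\qquad\tau_n:=\inf\{t:\sX_t\le1/n\}\wedge T\quad(n\ge1).
\]
They belong to $\cT$, they are lower semicontinuous on $\Om$, and $\tau_n\uparrow\tau_0$.

\subsection{The Probability Class}

\noindent{\bf Standing assumptions.}

\smallskip\noindent{\bf (H1)} $\cP$ is non-empty and weakly compact.

\smallskip\noindent{\bf (H2)} There is a family $\sS$ of bounded continuous processes with two properties. Each $S\in\sS$ is a supermartingale under each $\hP\in\cP$. Each probability under which all $S\in\sS$ are supermartingales belongs to $\cQ$.

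\smallskip
We do not assume that $\cP$ is convex or that $B$ is a semimartingale.

To compare with \cite{BY}, let $\Om^t$ be the space of continuous paths on $[t,T]$ that start at $0$, with filtration $\{\cF^t_s\}$. Let $\otimes_t$ denote concatenation at time $t$, and put $\xi^{t,\om}:=\xi(\om\otimes_t\cdot)$. In \cite{BY}, $\cP=\cP_0$ for a family of sets $\cP_t$ of probabilities on $\Om^t$, and $\oE_t[\xi](\om):=\sup_{\hP\in\cP_t}\hE_\hP[\xi^{t,\om}]$. Condition (P1) there is (H1). Condition (P3) says that, for $t<s$ and $\hP\in\cP_t$, the shifted conditional laws of $\hP$ given $\cF^t_s$ lie in $\cP_s$, almost surely under some extension of $\hP$. Of (P4) we need only the following case, in which the maturity and the stopping time both equal $T$.
\begin{quote}
Each bounded Lipschitz $\xi$ has a modulus $\bar\rho$ with this property. Let $t<s$, $\om\in\Om$, $\hP\in\cP_t$, $\hP_1,\dots,\hP_n\in\cP_s$, and let $\delta>0$ be rational. Let $A_0,\dots,A_n$ be an $\cF^t_s$-partition of $\Om^t$ in which each $A_j$, $j\ge1$, lies in an open ball of radius $\delta$ for the uniform distance on $[t,s]$. Then some $\widehat\hP\in\cP_t$ satisfies
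\begin{equation}\label{P4}
\hE_{\widehat\hP}[\xi^{t,\om}]\ge\hE_\hP[\one_{A_0}\xi^{t,\om}]+\sum_{j=1}^n\int_{A_j}\hE_{\hP_j}\big[\xi^{s,\om\otimes_t\wt\om}\big]\,\hP(d\wt\om)-\bar\rho(\delta).
\end{equation}
\end{quote}

\begin{prop}\label{prop_BY}
Conditions (P1), (P3) and (P4) of \cite{BY} imply (H1) and (H2). One may take for $\sS$ the processes $t\mapsto\oE_t[\xi]$ with $\xi$ bounded and Lipschitz.
\end{prop}

\begin{eg}\label{eg_control}
Let $\Theta(t,\om)$ be a non-empty compact convex set of pairs $(b,a)$ of drift vectors and covariance matrices. Suppose that $\Theta$ is uniformly bounded, and continuous for $\bd$ and the Hausdorff distance. Let $\cP$ consist of the semimartingale laws with differential characteristics in $\Theta$. For $u\in C^2_b(\hR^d)$ put
\[
S^u_t:=u(B_t)-\int_0^t\max_{(b,a)\in\Theta(s,B)}\Big\{b\cdot Du(B_s)+\tfrac12\,{\rm tr}\big(aD^2u(B_s)\big)\Big\}ds .
\]
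A probability lies in $\cP$ exactly when all $S^u$ are supermartingales under it. (For the ``if'' part, $u$ and $-u$ together give absolutely continuous characteristics, and separation puts them in $\Theta$.) Since $\cP$ is also tight, (H1) and (H2) hold. The constant set $\{|b|\le\ell,\ {\rm tr}\,a\le2\ell\}$ gives the class $\cP^\ell$ of \cite{ETZ} and \cite[Example 3.3]{BY}.
\end{eg}

\subsection{Existence of Optimal Pairs}

\begin{thm}\label{thm_main}
Assume (H1) and (H2), and let $\tau\in\cT$.

\noindent(1) The following are equivalent:
\begin{itemize}
\item[(a)] an optimal pair exists for every payoff;
\item[(b)] an optimal pair exists for every payoff in $\hD$;
\item[(c)] $\hP\mapsto\hE_\hP[\tau\vee g]$ is continuous on $\cP$ for every $g\in C_b(\Om)$;
\item[(d)] $\tau$ is quasi-continuous.
\end{itemize}
(2) The following are equivalent:
\begin{itemize}
\item[(a$'$)] an optimal pair exists for every payoff with $L=U$;
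\item[(b$'$)] an optimal pair exists for every payoff in $\hD$ with $L=U$;
\item[(c$'$)] $\hP\mapsto\hE_\hP[\tau\vee g]$ is u.s.c. on $\cP$ for every $g\in C_b(\Om)$.
\end{itemize}
In (a) and in (a$'$), if $\{(\hP_n,\ga_n)\}$ is a maximizing sequence, then any limit point of $\{\hP_n\}$ can serve as $\hP_*$.
\end{thm}

The two criteria differ. For $d=1$ and $\cP=\cP^\ell$, the maturity that equals $T/2$ on $\{B_{T/2}>0\}$ and $T$ elsewhere satisfies (c$'$) but not (c). For hitting times they coincide, and more can be said.

\begin{thm}\label{thm_hit}
Assume (H1) and (H2), and let $\tau=\tau_0$ for an index process $\sX$.

\noindent(1) The seven conditions of Theorem \ref{thm_main} are equivalent to one another and to each of the following:
\[
\text{(e) }\ \hP\mapsto\hE_\hP[\tau_0]\text{ is continuous on }\cP;\qquad\qquad\text{(f) }\ \lim_{n\to\infty}\oE_0[\tau_0-\tau_n]=0 .
\]
(2) Whether or not these conditions hold, an optimal pair exists for every payoff in a dense $G_\delta$ subset of $\hD$.

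\noindent(3) Whether or not they hold, an optimal pair exists for every payoff such that $U$ is continuous and is a supermartingale under all $\hP\in\cP$.
\end{thm}

The last theorem shows that part (2) above cannot be extended to all of $\hD$, and that $\hD$ in Theorem \ref{thm_main} cannot be replaced by the payoffs with a prescribed modulus.

\begin{thm}\label{thm_sharp}
(1) Let $\cP=\cP^\ell$, with any $\ell>0$, $T$ and $d$. Let $O\ne\hR^d$ be an open set containing $0$, and let $\sX_t={\rm dist}(B_t,O^c)$. Then some bounded Lipschitz payoff with $L=U$ has no optimal pair for the maturity $\tau_0$.

\noindent(2) For $d=2$ and $T=3$ there are sets $\cP_t\subset\cP^1_t$ that satisfy (P1), (P3), (P4) and have the following property. For every modulus of continuity $\rho$ there is a Lipschitz index process such that $\tau_0$ is not quasi-continuous, and yet an optimal pair exists for every payoff whose two components have a multiple of $\rho$ as a modulus.
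\end{thm}

With $\rho(x)=1/\log(e+1/x)$, part (2) covers all H\"older payoffs at once. Solvability for that smaller class is therefore strictly weaker than quasi-continuity, and we do not characterize it.

\begin{rem}\label{rem_BY}
(1) Let $\rho_0$ be the modulus of $L$ and $U$ in \cite{BY}. The estimate in (P2) gives $\rho_0\le\widehat\rho_0$, and the last sentence of (P2) requires $\widehat\rho_0(x)\le C(x^{p_1}\vee x^{p_2})$ with $1<p_1\le p_2$. Cut each of the segments $u\mapsto(ut,0)$ and $u\mapsto(t,u\om)$, $u\in[0,1]$, into $n$ equal parts. This gives $|L_t(\om)-L_0|=O(n^{1-p_1})$, and likewise for $U$. So $L$ and $U$ are constant, and the existence statement of \cite[Theorem 3.1]{BY} is a special case of Theorem \ref{thm_hit} (3). That sentence cannot simply be deleted, because the data in Theorem \ref{thm_sharp} (1) satisfy all the other hypotheses.

\noindent(2) The implications (b)$\Rightarrow$(c) and (b$'$)$\Rightarrow$(c$'$) use only (H1). The converses need more. Let $d=T=1$, $\tau\equiv1$ and $L=U=\arctan B$, and let $\cP$ consist of the single law under which $B_t=\pm t$ with equal probabilities. A member of $\cT$ is either identically zero or everywhere positive, so the value $\pi/8$ is not attained.

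\noindent(3) Let $L$ and $U$ be continuous and let $\hP_*$ be an optimal probability. By \cite{EK}, the first time at which $\wY$ meets its $\hP_*$-Snell envelope is the smallest optimal element of $\cT^{\hP_*}$. By \eqref{aug} and Proposition \ref{prop_raw} below, it has a version in $\cT$. This version can be taken as $\ga_*$.
\end{rem}

\begin{eg}\label{eg_cone}
Let $\cP$ consist of the laws in $\cP^\ell$ with $a\ge\underline a\,I$, where $0<\underline a\le2\ell/d$. Let $O\ni0$ be open, and suppose that each boundary point is the vertex of a truncated open cone contained in $O^c$. Then the exit time from $O$ is quasi-continuous, so every payoff has an optimal pair. This applies to both non-convex domains in \cite[Example 3.1]{BY}.
\end{eg}

\section{From Relaxed Pairs to Optimal Pairs}\label{sec_rel}

Assume (H1) and (H2) in this section and the next. Let $(\theta,B)$ be the coordinates on $[0,T]\times\Om$. A probability $\mu$ on this space is a \emph{relaxed pair} if every $S\in\sS$ is a $\mu$-supermartingale for the filtration $\cG_t:=\sigma(\theta\wedge t,B_{\cdot\wedge t})$. Equivalently,
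\[
\hE_\mu\big[h(\theta\wedge s,B_{\cdot\wedge s})(S_t-S_s)\big]\le0
\]
for all $S\in\sS$, all $s<t$ and all bounded continuous $h\ge0$. So relaxed pairs form a weakly closed set. This set contains the law of $(\ga,B)$ under $\hP$ for every $(\hP,\ga)\in\cP\times\cT$. We write $\hP_\mu$ for the law of $B$ under $\mu$.

The first proposition says that relaxation does not raise the value, and that a nearly optimal relaxed pair has a nearly optimal path law.

\begin{prop}\label{prop_pure}
Let $Y$ be a process with right-continuous paths and $|Y|\le M$, and let $\mu$ be a relaxed pair. Then $\e:=V(Y)-\hE_\mu[Y_\theta]$ is non-negative, and
\[
V_{\hP_\mu}(Y)\ge V(Y)-\e-(2M+1)\sqrt\e .
\]
\end{prop}

The second removes the augmentation of the filtration.

\begin{prop}\label{prop_raw}
Let $Y$ be a bounded process with u.s.c. paths, and let $\hP\in\cP$ and $\ga\in\cT^\hP$. Suppose that $\hE_\hQ[Y_\ga]\le\hE_\hP[Y_\ga]$ for all $\hQ\in\cQ$ with $\hQ\ll\hP$. Then there is a $\ga_*\in\cT$ such that $\ga_*\le\ga$ $\hP$-a.s. and $\hE_\hP[Y_{\ga_*}]\ge\hE_\hP[Y_\ga]$.
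\end{prop}

Together they give an existence result that needs no regularity in $\om$.

\begin{prop}\label{prop_exist}
Let $Y^k$, $k\ge1$, be uniformly bounded processes with right-continuous u.s.c. paths, decreasing to $Y$. Let $\mu$ be a relaxed pair with $\hP_\mu\in\cP$ and $\hE_\mu[Y_\theta]\ge v:=\inf_kV(Y^k)$. Then $\hE_{\hP_\mu}[Y_{\ga_*}]=V(Y)=v$ for some $\ga_*\in\cT$.
\end{prop}

\section{Weak Limits of the Random Maturity}\label{sec_mat}

Fix $\tau\in\cT$. We add a coordinate $\iota\in\{0,1\}$ that records whether the maturity was reached. Let $\cK_0$ be the set of laws of
\[
\big(\one_{\{\ga\ge\tau\}},\ \ga\wedge\tau,\ B\big)\quad\text{under }\hP,\qquad(\hP,\ga)\in\cP\times\cT,
\]
and let $\cK$ be its closure. By (H1), $\cK$ is compact. Under each $\mu\in\cK$, the law of $(\theta,B)$ is a relaxed pair with $\hP_\mu\in\cP$. On these product spaces $\tau$ always means $\tau(B)$.

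For a payoff $(L,U)$ define the u.s.c. function
\[
\Phi:=(1-\iota)L_\theta+\iota U_\theta .
\]
Then $V(\wY)=\sup_{\mu\in\cK_0}\hE_\mu[\Phi]$. A \emph{maximizer} is an element of $\cK$ that maximizes $\hE_\mu[\Phi]$ over $\cK$. Maximizers exist by compactness.

\begin{prop}\label{prop_max}
Let $\mu$ be a maximizer with $\hE_\mu[\Phi]\le\hE_\mu[\wY_\theta]$. Then $V(\wY)=\hE_\mu[\Phi]$, and $(\hP_\mu,\ga_*)$ is an optimal pair for some $\ga_*\in\cT$. The hypothesis holds if $\mu$ is a maximizer carried by
\[
G:=\{\iota=0,\ \theta\le\tau\}\cup\{\iota=1,\ \theta=\tau\}.
\]
\end{prop}

Let $\cL$ be the closure of the set of laws of $(\tau,B)$ under the members of $\cP$. It is a compact set of probabilities on $[0,T]\times\Om$.

\begin{lemm}\label{lem_qc}
Condition (c$'$) holds if and only if $\lambda\{\theta\le\tau\}=1$ for all $\lambda\in\cL$. Each of (c) and (d) holds if and only if $\lambda\{\theta=\tau\}=1$ for all $\lambda\in\cL$. Only (H1) is needed here.
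\end{lemm}

\section{Proofs}\label{sec_proofs}

\subsection{Proofs of Proposition \ref{prop_BY} and Example \ref{eg_cone}}

\head{Proof of Proposition \ref{prop_BY}:}
By scaling, it suffices to consider a $1$-Lipschitz $\xi$ with $|\xi|\le1$. Put $S_t:=\oE_t[\xi]$. Then $|S|\le1$, $S_T=\xi$, and
\begin{equation}\label{Slip}
|S_t(\om)-S_t(\om')|\le\|\om-\om'\|_t .
\end{equation}
Let $t<s$, $\om\in\Om$ and $\hP\in\cP_t$. By (P3),
\begin{equation}\label{cond}
\hE_\hP[\xi^{t,\om}\,|\,\cF^t_s]\le(S_s)^{t,\om}\quad\hP\text{-a.s.}
\end{equation}
Hence $S_t\le\oE_t[S_s]$. For the reverse inequality, fix a rational $\delta>0$. Finitely many $\delta$-balls, with centres $\wt\om_j$, cover $\Om^t$ except for a set $A_0$ with $\hP(A_0)\le\delta$. Make them disjoint to obtain $A_1,\dots,A_n$. Choose $\hP_j\in\cP_s$ to be $\delta$-optimal for $S_s(\om\otimes_t\wt\om_j)$. It is then $3\delta$-optimal for $S_s(\om\otimes_t\wt\om)$ whenever $\wt\om\in A_j$. So \eqref{P4} gives $S_t(\om)\ge\hE_\hP[(S_s)^{t,\om}]-5\delta-\bar\rho(\delta)$. Letting $\delta\to0$, we conclude that
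\begin{equation}\label{tower}
S_t=\oE_t[S_s].
\end{equation}
Apply \eqref{cond} with $(0,t,S_s)$ in place of $(t,s,\xi)$. Together with \eqref{tower}, this shows that $S$ is a supermartingale under each $\hP\in\cP$.

Next put $\eta:=2\wedge\sup_{r\in[t,s]}|B_r-B_t|$. The function $\oE_t[\eta]$ is constant, so it equals $\oE_0[\eta]$ by \eqref{tower} applied to $\eta/2$. By \eqref{Slip} and \eqref{tower}, $|S_t(\om)-S_s(\om_{\cdot\wedge t})|\le\oE_0[\eta]$. Since $\cP$ is tight, the right side tends to $0$ uniformly as $s-t\to0$. With \eqref{Slip}, this proves that $S$ is uniformly continuous.

Finally, if all such $S$ are $\hQ$-supermartingales, then $\hE_\hQ[\xi]\le S_0=\oE_0[\xi]$ for all bounded Lipschitz $\xi$. So $\hQ\in\cQ$. \qed

\head{Proof of Example \ref{eg_cone}:}
Example \ref{eg_control} gives (H1) and (H2). The time $\bar\tau:=\inf\{t:B_t\notin\overline O\}\wedge T$ is u.s.c. on $\Om$, and $\tau_0$ is lower semicontinuous. So condition (e) of Theorem \ref{thm_hit} follows once $\bar\tau=\tau_0$ a.s. under each $\hP\in\cP$. We use the classical barrier argument.

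Work on $\{\tau_0<T\}$, conditionally on $\cF^\hP_{\tau_0}$, and put $x:=B_{\tau_0}$. From a fixed countable set choose a unit vector $z$ and $\e\in(0,1)$ such that, for all large $n$ and $h=1/n$, the closed ball with centre $x+hz$ and radius $\e h$ misses $\overline O$. Take $p>0$ with $(p+2)\underline a\ge6\ell$. By It\^o's formula, $|B-x-hz|^{-p}$ is a submartingale until $|B-x-hz|$ leaves $(\e h,2h)$. This exit time tends to $\tau_0$ as $h\to0$, because $B$ has no interval of constancy. By optional sampling, the probability of leaving through $\e h$ has lower limit at least $\e^p(1-2^{-p})$. Hence $\{\bar\tau=\tau_0\}$ has positive conditional probability. This event is $\cF^\hP_{\tau_0}$-measurable, so it holds a.s. \qed

\subsection{Proofs of Results in Section \ref{sec_rel}}

\head{Proof of Proposition \ref{prop_pure}:}
Write $\hP=\hP_\mu$. Fix $m\ge1$ and put $t_i:=iT/m$.

\smallskip\noindent{\bf 1)} {\it We construct the law of the path seen by a player who never stops.}
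For $i<m$ define
\[
H_i:=\mu\{\theta\ge t_i\,|\,B\},\qquad\bar H_i:=\hE_\hP[H_i\,|\,\cF_{t_i}],\qquad
R_i:=\one_{\{\bar H_i>0\}}\frac{H_i}{\bar H_i}+\one_{\{\bar H_i=0\}} .
\]
Then $\hE_\hP[R_i\,|\,\cF_{t_i}]=1$ and $H_i=\bar H_iR_i$ a.s. Let $S\in\sS$ and $t_i\le s<t$. Since $\{\theta\ge t_i\}\in\cG_s$, both $\hE_\hP[H_i(S_t-S_s)\,|\,\cF_s]$ and $\hE_\hP[S_t-S_s\,|\,\cF_s]$ are non-positive. Therefore
\[
\hE_\hP[R_i(S_t-S_s)\,|\,\cF_s]\le0 .
\]
Put $D_0:=1$ and $D_{i+1}:=D_i\,\hE_\hP[R_i\,|\,\cF_{t_{i+1}}]$. This is a non-negative martingale, so $d\hQ:=D_m\,d\hP$ defines a probability. For $t_i\le s<t\le t_{i+1}$ and $A\in\cF_s$,
\[
\hE_\hQ[\one_A(S_t-S_s)]=\hE_\hP[\one_AD_iR_i(S_t-S_s)]\le0 .
\]
By (H2), $\hQ\in\cQ$.

\smallskip\noindent{\bf 2)} {\it The discrete Snell envelope under $\hQ$ is a $\mu$-supermartingale up to $\theta$.}
Define
\[
Z_m:=Y_T,\qquad Z_i:=Y_{t_i}\vee\hE_\hP[R_iZ_{i+1}\,|\,\cF_{t_i}],
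\]
using $\cF_{t_i}$-measurable versions bounded by $M$. The conditional expectation here is a version of $\hE_\hQ[Z_{i+1}\,|\,\cF_{t_i}]$. Thus $Z_0$ is the value of stopping $Y$ on the grid under $\hQ$, and $Z_0\le V(Y)$.

Let $\nu$ be the number of indices $i\in\{0,\dots,m-1\}$ with $t_i\le\theta$. Then $\{\nu>i\}=\{\theta\ge t_i\}$ for $i<m$, and $\theta\le t_\nu\le\theta+T/m$. For any stopping time $\kappa\le m$ of $\{\cF_{t_i}\}$,
\begin{equation}\label{sampling}
\begin{split}
\hE_\mu[Z_\nu-Z_{\nu\wedge\kappa}]&=\sum_{i<m}\hE_\hP\big[\one_{\{\kappa\le i\}}H_i(Z_{i+1}-Z_i)\big]\\
&=\sum_{i<m}\hE_\hP\Big[\one_{\{\kappa\le i\}}\bar H_i\big(\hE_\hP[R_iZ_{i+1}\,|\,\cF_{t_i}]-Z_i\big)\Big]\le0 .
\end{split}
\end{equation}
Taking $\kappa=0$ gives $\hE_\mu[Z_\nu]\le V(Y)$. Hence
\[
\e_m:=V(Y)-\hE_\mu[Y_{t_\nu}]\ \ge\ \hE_\mu[Z_\nu-Y_{t_\nu}]\ \ge\ 0 .
\]
By right-continuity, $\e_m\to\e$ as $m\to\infty$. In particular $\e\ge0$.

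\smallskip\noindent{\bf 3)} {\it We stop under $\hP$ when $Y$ is close to $Z$.}
For $\delta>0$ let $\kappa:=\min\{i:Z_i-Y_{t_i}\le\delta\}$, so that $t_\kappa\in\cT$. Markov's inequality gives $\mu\{\kappa>\nu\}\le\e_m/\delta$. By \eqref{sampling},
\[
V_\hP(Y)\ge\hE_\mu[Z_\kappa]-\delta\ge\hE_\mu[Z_{\nu\wedge\kappa}]-\frac{2M\e_m}\delta-\delta\ge V(Y)-\e_m-\frac{2M\e_m}\delta-\delta .
\]
Let $m\to\infty$ and then $\delta\downarrow\sqrt\e$. \qed

\head{Proof of Proposition \ref{prop_raw}:}
We work under $\hP$ in the filtration $\bF^\hP$, where each $S\in\sS$ is still a continuous supermartingale. Let $N$ be the bounded c\`adl\`ag martingale with $N_T=Y_\ga$. Write
\[
N=\hE_\hP[Y_\ga]+N^c+N^d,
\]
where $N^c$ is a continuous martingale with $N^c_0=0$, and $N^d-N^d_0$ is purely discontinuous.

We claim that $N^d=0$. Let $K$ be $N^d$ stopped at the first time that $|N^d|\ge n$. It has mean zero, and it is bounded because $N^d_0$ and the jumps of $N^d$ are bounded. Choose $c>0$ so that $D:=1+cK$ is positive. For $S\in\sS$ the covariation of $D$ and $S$ vanishes, so
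\[
d(DS)=D_-\,dS+S\,dD .
\]
Thus $DS$ is a bounded local supermartingale, and hence a supermartingale. By (H2), the probability $d\hQ:=D_T\,d\hP$ belongs to $\cQ$. The hypothesis now gives
\[
0\ge\hE_\hQ[Y_\ga]-\hE_\hP[Y_\ga]=c\,\hE_\hP[K_TN_T]=c\,\hE_\hP[K_T^2].
\]
So $K=0$ for every $n$, which proves the claim. Therefore $N$ is continuous and $N_0$ is constant.

The process $Y$ is predictable, being a Borel function of the continuous adapted process $(t,B_{\cdot\wedge t})$. So $\{Y\ge N\}$ is a predictable set. Its sections are closed, and they contain $\ga$ a.s. because $N_\ga=Y_\ga$. Its d\'ebut $\zeta$ therefore satisfies $\zeta\le\ga$ and $Y_\zeta\ge N_\zeta$. The d\'ebut of a predictable set that contains the graph of its d\'ebut is a predictable time \cite[I.2.13]{JS}. Since $Y_0$ and $N_0$ are constants, either $\zeta=0$ a.s. or $\zeta>0$ a.s. In both cases $\zeta$ has a version $\ga_*\in\cT$, in the second by Lemma \ref{lem_pred}. Finally, $\hE_\hP[Y_{\ga_*}]\ge\hE_\hP[N_\zeta]=\hE_\hP[Y_\ga]$. \qed

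\head{Proof of Proposition \ref{prop_exist}:}
Write $\hP=\hP_\mu$. We have $V(Y^k)-\hE_\mu[Y^k_\theta]\le V(Y^k)-v\to0$. By Proposition \ref{prop_pure}, $V_\hP(Y^k)$ decreases to $v$. Lemma \ref{lem_BC} gives a $\ga\in\cT^\hP$ with $\hE_\hP[Y_\ga]\ge v$. If $\hQ\in\cQ$ and $\hQ\ll\hP$, then \eqref{aug} gives $\hE_\hQ[Y_\ga]\le\inf_k\hE_\hQ[Y^k_\ga]\le v$. The paths of $Y$ are u.s.c., so Proposition \ref{prop_raw} applies. It yields a $\ga_*\in\cT$ with $\hE_\hP[Y_{\ga_*}]\ge v\ge V(Y)$. \qed

\subsection{Proofs of Results in Section \ref{sec_mat}}

\head{Proof of Proposition \ref{prop_max}:}
Put
\[
L^k_t(\om):=\sup_{(t',\om')}\big\{L_{t'}(\om')-k\,\bd\big((t,\om),(t',\om')\big)\big\},
\]
and define $U^k$ in the same way. These are uniformly bounded Lipschitz processes with $L^k\le U^k$, $L^k\downarrow L$ and $U^k\downarrow U$. The corresponding processes $\wY^k$ have right-continuous u.s.c. paths and decrease to $\wY$. The corresponding functions $\Phi^k$ are continuous and decrease to $\Phi$. Since $\cK$ is compact,
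\[
V(\wY^k)=\max_{\mu'\in\cK}\hE_{\mu'}[\Phi^k]\ \downarrow\ \max_{\mu'\in\cK}\hE_{\mu'}[\Phi]=\hE_\mu[\Phi]\le\hE_\mu[\wY_\theta].
\]
Proposition \ref{prop_exist} gives the conclusion. For the last assertion, note that $\Phi\le\wY_\theta$ on $G$, because $L\le U$. \qed

\head{Proof of Lemma \ref{lem_qc}:}
Consider sequences $\hP_n\to\hP$ in $\cP$ along which the laws of $(\tau,B)$ converge to some $\lambda$. Every $\lambda\in\cL$ arises in this way, and every convergent sequence in $\cP$ has a subsequence of this kind. Along such a sequence, $B$ has law $\hP$ under $\lambda$, and
\begin{equation}\label{limit}
\hE_{\hP_n}[\tau\vee g]\to\hE_\lambda[\theta\vee g],\qquad g\in C_b(\Om).
\end{equation}
So the two conditions on $\cL$ imply (c$'$) and (c), respectively.

Conversely, (c$'$) and \eqref{limit} give $\hE_\lambda[\theta\vee g]\le\hE_\lambda[\tau\vee g]$. Letting $g\to\tau$ in $L^1(\hP)$, we get $\theta\le\tau$ $\lambda$-a.s. Under (c), the choice $g=0$ also gives $\hE_\lambda[\theta]=\hE_\lambda[\tau]$, so $\theta=\tau$ $\lambda$-a.s.

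Under (d), the maps in (c) are uniform limits of continuous maps, so (c) holds. Now assume (c). Since $|\tau-g|=2(\tau\vee g)-\tau-g$, the map $\hP\mapsto\hE_\hP[|\tau-g|]$ is continuous. Hence
\[
F(m,g):=\int\hE_\hP\big[|\tau-g|\big]\,m(d\hP)
\]
is affine and continuous in $m$, on the compact convex set of probabilities on $\cP$. It is convex in $g\in C_b(\Om)$. Under these conditions the minimax theorem \cite{Fan} gives $\inf_g\max_mF=\max_m\inf_gF$. The right side is $0$, because $C_b(\Om)$ is dense in $L^1(\hQ)$ for every probability $\hQ$. This is (d). \qed

\subsection{Proof of Theorem \ref{thm_main}}

The implications (a)$\Rightarrow$(b) and (a$'$)$\Rightarrow$(b$'$) are trivial, and (c)$\Leftrightarrow$(d) is in Lemma \ref{lem_qc}.

\smallskip\noindent{\bf 1)} {\it (c)$\Rightarrow$(a) and (c$'$)$\Rightarrow$(a$'$).}
Let $\mu\in\cK$, and take pairs $(\hP_n,\ga_n)$ whose laws in $\cK_0$ converge to $\mu$. Record $\tau$ as a fourth coordinate $\chi$, and pass to a subsequence along which the joint laws converge. The closed conditions $\theta\le\chi$ and $\iota(\chi-\theta)=0$ hold in the limit, and the limit law of $(\chi,B)$ lies in $\cL$.

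Under (c), Lemma \ref{lem_qc} gives $\chi=\tau$, so $\mu(G)=1$. Under (c$'$) it gives $\theta\le\chi\le\tau$, so that $\Phi=\wY_\theta$ $\mu$-a.s. when $L=U$. In either case Proposition \ref{prop_max} applies to every maximizer. This gives an optimal pair, and it shows that $V(\wY)=\max_{\mu\in\cK}\hE_\mu[\Phi]$.

If $\hP$ is a limit point of the probabilities in a maximizing sequence, then $\hP=\hP_\mu$ for a limit point $\mu$ of the associated laws in $\cK_0$. Since $\Phi$ is u.s.c., $\hE_\mu[\Phi]\ge V(\wY)$. So $\mu$ is a maximizer, and the last assertion of the theorem follows.

\smallskip\noindent{\bf 2)} {\it (b$'$)$\Rightarrow$(c$'$) and (b)$\Rightarrow$(c).}
Let $\lambda\in\cL$. By Lemma \ref{lem_qc} and inner regularity, it suffices to show that $\lambda(C)=0$ for every non-empty compact set $C$ in each of two cases:
\[
\text{(I) (b$'$) holds and }C\subset\{\theta>\tau\};\qquad\qquad\text{(II) (b) holds and }C\subset\{\theta<\tau\}.
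\]
Define the Lipschitz processes
\[
f^j_t(\om):=\big(1-j\,\bd((t,\om),C)\big)^+ .
\]
In case (I) use the payoffs $(f^j,f^j)$. In case (II), $\theta$ is bounded away from $T$ on $C$, so $f^j_T=0$ for large $j$. Use the payoffs $(0,f^j)$ for those $j$. All these payoffs lie in $\hD$. Let $x_j(\hP,\ga)$ be the expected reward of $(\hP,\ga)\in\cP\times\cT$ for the $j$-th payoff.

If $\bd((t,\om),C)=0$, then by compactness $C$ contains a point $(t,\om')$ with $\om'=\om$ on $[0,t]$. By \eqref{galm}, this forces $t>\tau(\om)$ in case (I) and $t<\tau(\om)$ in case (II). The reward evaluates $f^j$ only at times $t\le\tau(\om)$ in case (I), and only at $t=\tau(\om)$ in case (II). Bounded convergence therefore gives $x_j\to0$ pointwise on $\cP\times\cT$.

Let $a_j\ge0$ with $\sum_ja_j=1$, and put $f:=\sum_ja_jf^j$. Then $x:=\sum_ja_jx_j$ is the expected reward for $(f,f)$ in case (I) and for $(0,f)$ in case (II). This payoff lies in $\hD$, so $x$ attains its supremum. Since $f$ is continuous, non-negative and equal to $1$ on $C$,
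\[
\sup x\ge\sup_{\hP\in\cP}x(\hP,T)=\sup_{\hP\in\cP}\hE_\hP[f_\tau]\ge\hE_\lambda[f_\theta]\ge\lambda(C).
\]
Now \eqref{simons} gives $0\ge\lambda(C)$. \qed

\subsection{Proof of Theorem \ref{thm_hit}}

Since $\tau_0$ is lower semicontinuous, the set $\{\theta<\tau_0\}$ is open. By the portmanteau theorem,
\begin{equation}\label{open}
\lambda\{\theta<\tau_0\}=0\quad(\lambda\in\cL),\qquad\qquad\mu\{\iota=1,\ \theta<\tau_0\}=0\quad(\mu\in\cK).
\end{equation}

\noindent{\bf 1)} Lemma \ref{lem_qc} and \eqref{open} give (c)$\Leftrightarrow$(c$'$), and (c) clearly implies (e). Under (e), \eqref{limit} gives $\hE_\lambda[\theta]=\hE_\lambda[\tau_0]$ for every $\lambda\in\cL$. With \eqref{open} and Lemma \ref{lem_qc}, this yields (c).

Under (e), the maps $\hP\mapsto\hE_\hP[\tau_0-\tau_n]$ are u.s.c. and decrease to $0$ on the compact set $\cP$. Dini's theorem gives (f). Conversely, $\bar\tau_n:=\inf\{t:\sX_t<1/n\}\wedge T$ is u.s.c. and lies between $\tau_n$ and $\tau_0$. Under (f), the lower semicontinuous map $\hP\mapsto\hE_\hP[\tau_0]$ is the uniform limit of the u.s.c. maps $\hP\mapsto\hE_\hP[\bar\tau_n]$. This gives (e).

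\smallskip\noindent{\bf 2)} For $k\ge1$ let $F_k$ be the closed set $\{\theta\ge\tau_0+1/k\}$. Let $\hD_k$ consist of the payoffs in $\hD$ all of whose maximizers satisfy $\mu(F_k)<1/k$.

The set $\hD_k$ is open. Indeed, let a sequence of payoffs outside $\hD_k$ converge uniformly, and choose maximizers $\mu_n$ with $\mu_n(F_k)\ge1/k$. A limit point $\mu$ is a maximizer for the limiting payoff, and $\mu(F_k)\ge1/k$ because $F_k$ is closed.

The set $\hD_k$ is dense. We may assume $F_k\ne\emptyset$. Let $(L,U)\in\hD$ have value $v$, and let $c>0$. By \eqref{galm}, $\one_{F_k}$ is a u.s.c. process, so $g^j:=(1-j\,\bd(\cdot,F_k))^+$ decreases to $\one_{F_k}$. Let $v_j$ be the value of the payoff $(L-cg^j,U-cg^j)\in\hD$. No member of $\cK_0$ charges $F_k$, so $v_j\uparrow v$. A maximizer $\mu$ for the $j$-th payoff satisfies
\[
v_j=\hE_\mu[\Phi]-c\,\hE_\mu[g^j_\theta]\le v-c\,\mu(F_k).
\]
Hence this payoff lies in $\hD_k$ for large $j$, and it is within $c$ of $(L,U)$.

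By Baire's theorem, $\bigcap_k\hD_k$ is a dense $G_\delta$. The sets $F_k$ increase to $\{\theta>\tau_0\}$. So for a payoff in $\bigcap_k\hD_k$, every maximizer has $\mu\{\theta>\tau_0\}=0$. By \eqref{open}, $\mu(G)=1$, and Proposition \ref{prop_max} applies.

\smallskip\noindent{\bf 3)} Adding $U$ to $\sS$ preserves (H2). Let $\mu$ be a maximizer. By \eqref{open} and $L\le U$,
\[
\Phi\le\wY_\theta+U_\theta-U_{\theta\wedge\tau_0}\qquad\mu\text{-a.s.}
\]
Both $\theta$ and $\tau_0$ are stopping times of $\{\cG_{t+}\}$, and $U$ is a continuous $\mu$-supermartingale for this filtration. Optional sampling gives $\hE_\mu[\Phi]\le\hE_\mu[\wY_\theta]$, and Proposition \ref{prop_max} applies. \qed

\subsection{Proof of Theorem \ref{thm_sharp}}

\head{Proof of (1):}
Let $Re$ be a point of $O^c$ nearest to the origin, where $R>0$ and $|e|=1$. Choose a smooth $\phi:\hR\to\hR$ such that
\[
\phi'=0\text{ outside }(-\tfrac34R,R),\qquad\phi''<0\text{ on }(-\tfrac34R,-\tfrac12R),\qquad\phi''>0\text{ on }J:=(-\tfrac12R,R).
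\]
Then $\phi'<0$ on $(-\frac34R,R)$. Put $\psi:=\ell|\phi'|+\ell(\phi'')^+$ and $X:=e\cdot B$, and define
\[
L_t=U_t:=t+\phi(X_t)-\int_0^t\psi(X_s)\,ds .
\]
This process is bounded and Lipschitz. If $\hP\in\cP^\ell$ has characteristics $(b,a)$, then
\[
k:=\psi(X)-\phi'(X)\,e\cdot b-\tfrac12\phi''(X)\,e\cdot ae\ \ge0,
\]
and It\^o's formula gives
\begin{equation}\label{ito}
\hE_\hP[\wY_\ga]=\phi(0)+\hE_\hP\Big[\ga\wedge\tau_0-\int_0^{\ga\wedge\tau_0}k_s\,ds\Big]\le\phi(0)+T .
\end{equation}

Define $\hP^0\in\cP^\ell$ as follows. Let $B=Xe$, where $X_t=\sqrt{2\ell}\,W_t-\ell t$ for a Brownian motion $W$, until $X$ leaves $J$. If it leaves at $R$, it stays there. If it leaves at $-\frac12R$, it moves with velocity $-\ell$ to $-\frac34R$ and stays there. Under $\hP^0$ we have $k=0$ and $|B|\le R$. For $0<c<1$, the law of $cB$ under $\hP^0$ belongs to $\cP^\ell$, and under it $\tau_0=T$. With $\ga=T$, its reward tends to $\phi(0)+T$ as $c\uparrow1$. So the value is $\phi(0)+T$.

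By \eqref{ito}, an optimal pair must have $\ga=\tau_0=T$ a.s. and $k=0$ a.e. While $X\in J$, the equation $k=0$ forces $e\cdot b=-\ell$ and $e\cdot ae=2\ell$. In view of the bounds that define $\cP^\ell$, this means $b=-\ell e$ and $a=2\ell\,ee^\top$. So $B$, stopped when $X$ leaves $J$, has the same law as under $\hP^0$. It therefore reaches $Re\notin O$ before $T$ with positive probability. This contradicts $\tau_0=T$. \qed

\head{Proof of (2):}
Let $\sigma(t):=(1-t)^+$, and let $e_1,e_2$ be the standard basis of $\hR^2$. Let $\cP_t$ consist of the laws of
\[
e_1\int_t^\cdot\sigma\,dW+\int_t^\cdot b_s\,ds,
\]
where $W$ is a real Brownian motion on some filtered probability space, and $b$ is predictable with $|b|\le1$. The control set is compact and convex, and the coefficients do not depend on the state. So these sets are weakly compact, and stable under conditioning and finite pasting \cite{ENJ,ET}. This gives (P1), (P3) and, by \cite[Remark 3.1 (3)]{BY}, (P4). We use the family $\sS$ of Proposition \ref{prop_BY}.

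The plan is to place the discontinuities of $\tau_0$ on a set that can be reached only with a very rough control, and then to show that some optimal control avoids this set.

\smallskip\noindent{\bf a)} {\it The maturity.}
Choose integers $1\le n_1<n_2<\cdots$ such that $h_k:=2^{-n_k}$ satisfies $4^k\rho(30h_k)\to0$. For $t\in[0,1]$ put
\[
b^*(t):=\sum_{k\ge1}2^{-k-1}(-1)^{\lfloor2t/h_k\rfloor},\qquad\pi(t):=\int_0^tb^*(s)\,ds .
\]
Then $|b^*|\le\frac12$. On an interval $[ih_k,(i+1)h_k)$, the terms of index less than $k$ are constant, and the others are orthogonal with mean zero. So $b^*$ has variance at least $4^{-k-1}$ on that interval.

Let $\hW$ be the law of $\int_0^\cdot\sigma\,dW$ on $C[0,1]$. Since $\int_0^1\sigma^{-2}dt=\infty$, the Cameron--Martin theorem shows that the translate of $\hW$ by $t\mapsto t/2$ is singular to $\hW$. So the translate charges a compact set $F_1$ with $\hW(F_1)=0$. Put $F:=F_1\times\{\pi\}$, and define
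\[
r(\om):=\tfrac12\wedge{\rm dist}(\om|_{[0,1]},F),\qquad y(\om):=e_2\cdot(\om(2)-\om(1)),
\]
\[
\sX_t(\om):=(2-t)^++\big(y(\om_{\cdot\wedge t})-(t-2)\,r(\om_{\cdot\wedge t})\big)^+ .
\]
This is a Lipschitz index process. If $r>0$, then $\tau_0=2+\min\{y^+/r,1\}$. If $r=0$, then $\tau_0=2+\one_{\{y>0\}}$. Let $\Gamma$ be the set of $(s,\om)\in[2,3]\times\Om$ such that
\[
y-(s-2)r\le0\ \text{ if }s<3,\qquad y-(s-2)r\ge0\ \text{ if }s>2 .
\]
The set $\Gamma$ is closed and contains the graph of $\tau_0$. Over $\{r>0\}$ it coincides with that graph.

For $c\in[0,1]$ let $\hP_c$ have drift $(\frac12,b^*)$ on $[0,1]$ and $(0,c)$ afterwards. Then $\hP_c\to\hP_0$ as $c\downarrow0$, and $\hE_{\hP_0}[\tau_0]=2$. For $c>0$, however, $\hE_{\hP_c}[\tau_0]\ge2+\hP_0\{r=0\}$, and $\hP_0\{r=0\}>0$. So $\tau_0$ is not quasi-continuous.

\smallskip\noindent{\bf b)} {\it An enlarged problem.}
Fix a payoff whose components have modulus $C\rho$. A \emph{system} is a probability space with a filtration $\{\mathcal H_t\}_{t\le1}$, carrying
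\begin{itemize}
\item an $\{\mathcal H_t\}$-Brownian motion $W$ on $[0,1]$;
\item a random $1$-Lipschitz path $A\in\Om$ and a random variable $\theta\in[0,3]$, such that $A_t$ and $\theta\wedge t$ are $\mathcal H_t$-measurable for $t\le1$;
\item a random variable $\chi$ with $(\chi,B)\in\Gamma$, where now $B:=e_1\int_0^\cdot\sigma\,dW+A$.
\end{itemize}
Its reward is $\hE[\Psi]$, where $\Psi:=\one_{\{\theta<\chi\}}L_\theta(B)+\one_{\{\theta\ge\chi\}}U_\chi(B)$.

By integration by parts, $B$ is a continuous function of $(W,A)$. The requirement on the filtration amounts to the independence of the increments of $W$ after $t$ from $(W_{\cdot\wedge t},A_{\cdot\wedge t},\theta\wedge t)$, and this survives weak limits. So the laws of $(W,A,\theta,\chi)$ form a compact set. Since $\Psi$ is u.s.c., the largest reward $\bar V$ is attained. Every $(\hP,\ga)\in\cP\times\cT$ gives a system with $\theta=\ga(B)$ and $\chi=\tau_0(B)$, so $\bar V\ge V(\wY)$.

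In any system, the conditional law of $B_\cdot-B_s$ given $(\theta\wedge s,B_{\cdot\wedge s})$ lies in $\cP_s$. (After time $1$ there is no noise, so adaptedness is no restriction.) By \eqref{tower}, the law of $(\theta,B)$ is a relaxed pair whose path law is in $\cP$.

It now suffices to find a system with reward $\bar V$ in which $r(B)>0$ a.s. In such a system $\chi=\tau_0(B)$, so $\hE[\wY_\theta(B)]=\bar V\ge V(\wY)$. Proposition \ref{prop_exist}, with $Y^k=\wY$, then gives an optimal pair.

\smallskip\noindent{\bf c)} {\it A first-order condition.}
Take a system with reward $\bar V$, and augment its filtration. On $[0,1]$ write $A=\int_0^\cdot b\,dt$, with $b$ predictable and $|b|\le1$. Put
\[
\zeta:=\inf\{t\le1:e_2\cdot A_t\ne\pi(t)\}\wedge1 .
\]
Let $\int_0^1z\,dW$ be the orthogonal projection of $\Psi$ onto the space of square-integrable stochastic integrals. For a bounded predictable $g$, let $D^g$ be the stochastic exponential of $\int g\,dW$. Then
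\begin{equation}\label{gir}
\hE[D^g_1\Psi]=\bar V+\hE\int_0^1D^g_tg_tz_t\,dt .
\end{equation}
Under the probability with density $D^g_1$, the process $W^g:=W-\int g\,dt$ is a Brownian motion. On $[0,1]$ we have $B=e_1\int\sigma\,dW^g+\int\beta\,dt$, where $\beta:=b+\sigma ge_1$.

We claim that $z=0$ a.e. on $[0,\zeta]$. Fix $k$ with $h:=h_k\le\frac1{12}$, put $\e:=4^{-k-2}$, and take $g:=\e\,{\rm sign}(z)\one_{[0,\zeta]}$. The drift $\beta$ may leave the unit disc, so we modify it.

Let $\bar\beta_i$ be the average of $\beta$ over $I_i:=[ih,(i+1)h]\subset[0,1]$. If $I_i\subset[0,\zeta]$, then $e_2\cdot b=b^*$ a.e. on $I_i$. By the variance bound, the average of $b$ over $I_i$ has norm at most $(1-4^{-k-1})^{1/2}\le1-\e$, so $|\bar\beta_i|\le1$. If $ih\ge\zeta$, then $\beta=b$ a.e. on $I_i$, and again $|\bar\beta_i|\le1$. Thus $|\bar\beta_i|>1$ for at most one $i$.

On $[0,1]$ let $\wt A$ start at $0$, with velocity $0$ on $I_0$ and velocity $\one_{\{|\bar\beta_i|\le1\}}\bar\beta_i$ on $I_{i+1}$. Put $\wt B:=e_1\int\sigma\,dW^g+\wt A$. The path $\wt A$ is adapted and $1$-Lipschitz. The difference $\wt B-B$ comes from at most three intervals, and $|\beta|\le2$. Hence $\|\wt B-B\|_1\le6h$. Writing $r=r(B)$, $\wt r=r(\wt B)$ and $y=y(B)$, we get $|\wt r-r|\le6h$.

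After time $1$, give $\wt A$ the same increments as $A$, with one exception. On the event $\{|y|\le\frac12\}$ and for $t\in[1,2]$, put
\[
\wt A_t-\wt A_1:=(1-12h)(A_t-A_1)+(t-1)\,w\,e_2,\qquad w:=12hy+(\chi-2)(\wt r-r).
\]
Since $|w|\le12h$, the path $\wt A$ is still $1$-Lipschitz, and $\|\wt B-B\|_3\le30h$. On $\{|y|\le\frac12\}$ we have
\[
y(\wt B)-(\chi-2)\wt r=y-(\chi-2)r .
\]
On $\{|y|>\frac12\}$ both of these expressions have the sign of $y$. In both cases $(\chi,\wt B)\in\Gamma$.

So $(W^g,\wt A,\theta,\chi)$ is a system under the new probability, and its reward is at least $\hE[D^g_1\Psi]-C\rho(30h)$. This reward is at most $\bar V$. By \eqref{gir},
\[
\hE\int_0^\zeta D^g_t|z_t|\,dt\le C\,4^{k+2}\rho(30h_k).
\]
As $k\to\infty$, the right side tends to $0$, and $D^g\to1$ in $L^2$ uniformly in $t$. This proves the claim.

\smallskip\noindent{\bf d)} {\it Avoiding $F$.}
For $s<1$ take $g:=-\sigma^{-1}(e_1\cdot b)\one_{[0,\zeta\wedge s]}$, which is bounded. Now $|\beta|\le1$. So $(W^g,A+e_1\int\sigma g\,dt,\theta,\chi)$ is a system under the density $D^g_1$, with the same $B$. Call it $\Sigma_s$. By \eqref{gir} and the claim, its reward is $\bar V$.

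On the event $\{B|_{[0,s]}\in F|_{[0,s]}\}$ we have $\zeta\ge s$, and hence $e_1\cdot B=\int\sigma\,dW^g$ on $[0,s]$. In $\Sigma_s$ this event therefore has probability at most
\[
p_s:=\hW\big\{x:x|_{[0,s]}\in F_1|_{[0,s]}\big\}.
\]
Since $F_1$ is compact, $p_s\downarrow\hW(F_1)=0$ as $s\uparrow1$.

The law of $B|_{[0,s]}$ is the same in all the systems $\Sigma_{s'}$ with $s\le s'<1$. Take a limit point of their laws as $s'\uparrow1$. It is the law of a system with reward $\bar V$, in which the probability of $\{r(B)=0\}$ is at most $p_s$ for every $s<1$. So $r(B)>0$ a.s., and by b) the proof is complete. \qed

\appendix
\section{Appendix}

\subsection{Technical Lemmata}

\begin{lemm}\label{lem_BC}
Let $\hP$ be a probability on $\Om$, and let $Y^k$ be uniformly bounded processes with u.s.c. paths that decrease to $Y$. Then $\hE_\hP[Y_\ga]\ge v:=\inf_kV_\hP(Y^k)$ for some $\ga\in\cT^\hP$.
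\end{lemm}

\noindent{\bf Proof:}
Choose $\ga_k\in\cT$ with $\hE_\hP[Y^k_{\ga_k}]\ge v-1/k$. Along a subsequence, the laws $\mu_k$ of $(\ga_k,B)$ converge to some $\mu$. Since the law of $B$ is fixed, the convergence is stable, and by \cite{JM} we have $\limsup_k\hE_{\mu_k}[f]\le\hE_\mu[f]$ for every bounded Borel $f$ that is u.s.c. in $t$. Hence $\hE_\mu[Y^j_\theta]\ge v$ for each $j$, and so $\hE_\mu[Y_\theta]\ge v$.

Let $\varphi$ be continuous and vanish on $(t,T]$, and let $\xi$ be bounded and Borel on $\Om$. Then $\varphi(\theta)(\xi-\hE_\hP[\xi\,|\,\cF_t])$ has mean zero under each $\mu_k$, and therefore under $\mu$. So $\hE_\mu[\varphi(\theta)\,|\,B]$ is a.s. $\cF_t$-measurable. It follows that the conditional distribution function $A_t:=\mu\{\theta\le t\,|\,B\}$ is $\bF^\hP$-adapted. The times $\ga^u:=\inf\{t:A_t\ge u\}$, $0<u<1$, thus belong to $\cT^\hP$. They satisfy $\int_0^1\hE_\hP[Y_{\ga^u}]\,du=\hE_\mu[Y_\theta]\ge v$, so one of them has the required property. \qed

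\begin{lemm}\label{lem_pred}
An $\bF^\hP$-predictable time $\zeta$ with $0<\zeta\le T$ a.s. is a.s. equal to a member of $\cT$.
\end{lemm}

\noindent{\bf Proof:}
This is classical; we include the argument. Take stopping times $\zeta_n$ of $\{\cF_{t+}\}$ with $\zeta_n<\zeta$ and $\zeta_n\uparrow\zeta$ a.s. Choose $\delta_n>0$ with $\hP\{\zeta_n+\delta_n>\zeta\}\le2^{-n}$. Then $\eta_k:=\sup_{n\ge k}\big((\zeta_n+\delta_n)\wedge T\big)$ belongs to $\cT$. By the Borel--Cantelli lemma, a.s. $\eta_k=\zeta$ for all large $k$. Let $\ga$ be the eventual value of $\{\eta_k\}$ where this sequence is eventually constant, and let $\ga:=T$ elsewhere. Then $\ga=\zeta$ a.s. For $t<T$,
\[
\{\ga\le t\}=\bigcup_k\bigcap_{j\ge k}\{\eta_j=\eta_k\le t\}\in\cF_t ,
\]
so $\ga\in\cT$. \qed

{\small
\begin{thebibliography}{99}
\bibitem{BP} G. Barles and B. Perthame, Exit time problems in optimal control and vanishing viscosity method, SIAM J. Control Optim. 26 (1988), 1133--1148.
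\bibitem{BC} J. R. Baxter and R. V. Chacon, Compactness of stopping times, Z. Wahrsch. Verw. Gebiete 40 (1977), 169--181.
\bibitem{BSY} E. Bayraktar, Q. Song and J. Yang, On the continuity of stochastic exit time control problems, arXiv:0907.0062.
\bibitem{BY} E. Bayraktar and S. Yao, Optimal stopping with random maturity under nonlinear expectations, Stochastic Process. Appl. 127 (2017), 2586--2629. Our references are to the arXiv version.
\bibitem{DHP} L. Denis, M. Hu and S. Peng, Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths, Potential Anal. 34 (2011), 139--161.
\bibitem{DGZ} R. Deville, G. Godefroy and V. Zizler, A smooth variational principle with applications to Hamilton--Jacobi equations in infinite dimensions, J. Funct. Anal. 111 (1993), 197--212.
\bibitem{ETZ} I. Ekren, N. Touzi and J. Zhang, Optimal stopping under nonlinear expectation, Stochastic Process. Appl. 124 (2014), 3277--3311.
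\bibitem{EZ} I. Ekren and J. Zhang, Pseudo Markovian viscosity solutions of fully nonlinear degenerate PPDEs, arXiv:1604.02239.
\bibitem{EK} N. El Karoui, Les aspects probabilistes du contr\^ole stochastique, Lecture Notes in Math. 876, Springer, 1981, 73--238.
\bibitem{ENJ} N. El Karoui, D. Huu Nguyen and M. Jeanblanc-Picqu\'e, Compactification methods in the control of degenerate diffusions: existence of an optimal control, Stochastics 20 (1987), 169--219.
\bibitem{ET} N. El Karoui and X. Tan, Capacities, measurable selection and dynamic programming, Part II: Application in stochastic control problems, arXiv:1310.3364.
\bibitem{Fan} K. Fan, Minimax theorems, Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 42--47.
\bibitem{HL} U. G. Haussmann and J.-P. Lepeltier, On the existence of optimal controls, SIAM J. Control Optim. 28 (1990), 851--902.
\bibitem{JM} J. Jacod and J. M\'emin, Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e, S\'eminaire de Probabilit\'es XV, Lecture Notes in Math. 850, Springer, 1981, 529--546.
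\bibitem{JS} J. Jacod and A. N. Shiryaev, Limit Theorems for Stochastic Processes, 2nd ed., Springer, 2003.
\bibitem{JST} E. Jouini, W. Schachermayer and N. Touzi, Law invariant risk measures have the Fatou property, Adv. Math. Econ. 9 (2006), 49--71.
\bibitem{Kar} C. Kardaras, On the stochastic behaviour of optional processes up to random times, Ann. Appl. Probab. 25 (2015), 429--464.
\bibitem{Liu} G. Liu, Exit times for semimartingales under nonlinear expectation, arXiv:1812.00838.
\bibitem{Rod} M. Rodrigues, Robust hedging of American options via aggregated Snell envelopes, arXiv:2506.14553.
\bibitem{Si} S. Simons, A convergence theorem with boundary, Pacific J. Math. 40 (1972), 703--708.
\bibitem{Song} Y. Song, Properties of hitting times for $G$-martingale, arXiv:1001.4907.
\end{thebibliography}
}
\end{document}
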